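\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}
\newtheorem{defi}[lemm]{Definition}

\def\R{\mathbb R}
\def\p{\partial}
\def\e{\epsilon}
\def\Si{\Sigma}
\def\vp{\varphi}
\def\m{\mathfrak m}
\def\cP{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title{On the nonexistence of a local formula for quasi-local mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we ask whether a quasi-local mass can be a smooth function of integrals of local invariants over the boundary. We prove, in every dimension $n\ge3$, that no such mass vanishes in Euclidean space, is nonnegative in vacuum, and has the correct limit in the Schwarzschild manifold. In particular, positivity and rigidity fail for the intrinsic Brown--York type mass introduced by You. We also determine exactly how round large hypersurfaces must be for a local formula to recover the ADM mass, and give a formula which works in the whole of this range.
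\end{abstract}

\maketitle

\section{Introduction}

The total mass of an isolated gravitating system is read off from its metric at infinity. Let us first fix the setting. Throughout the paper $n\ge3$,
$$k=n-2,$$
$\delta$ is the Euclidean metric, $S\subset\R^n$ is the unit sphere, $\omega$ is its area, and $c_n=\frac1{2(n-1)\omega}$.

\begin{defi}
A complete manifold $(M^n,g)$ is {\rm asymptotically flat} (AF) of order $\tau>k/2$ if its scalar curvature is integrable and the complement of a compact set is covered by a chart $\{|x|>R\}$ in which
$$\p^i(g-\delta)=O(|x|^{-\tau-i}),\qquad i=0,1,2.$$
Its {\rm ADM mass} (see \cite{ADM,Ba86}) is
$$
m_{ADM}(g)=\lim_{r\to\infty}c_n\int_{|x|=r}(\p_ig_{ij}-\p_jg_{ii})\nu^j\,d\sigma .
$$
\end{defi}

The first problem in Penrose's list \cite{Pe} is to define the mass of a bounded region. Three standard requirements are that such a quasi-local mass vanish in flat space, be nonnegative under the energy condition, and tend to the total mass on large spheres (see \cite{CY,WY,Wa}).

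The Hawking mass \cite{Ha} and the Hayward mass \cite{Hay} are explicit expressions in curvature integrals over the boundary, but both can be negative. For $n=3$, the Brown--York mass \cite{BY} meets the three requirements on boundaries of positive Gauss and mean curvature, by \cite{ST,FST}. Like the Wang--Yau mass \cite{WY}, however, it requires the solution of a global isometric embedding problem, and for $n\ge4$ that problem is overdetermined. You \cite{You} recently replaced the embedding, for $n=4$, by a pointwise solution of the contracted Gauss equation, in the spirit of the counterterm of Mann and Marolf \cite{MM}. He left the positivity and rigidity of the resulting mass as open questions. Behind these examples lies a general problem: {\it Is there any local formula, however complicated, which meets the three requirements?} As far as we know, candidates have only been examined one at a time. We will show that the answer is negative.

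By a {\it mass} we mean a number $\m(\Si,g)$, attached to a closed cooriented hypersurface $\Si$ and a metric $g$ near it, which is invariant under orientation preserving isometries and satisfies $\m(\Si,\lambda^2g)=\lambda^k\m(\Si,g)$. It needs to be defined only when $(\Si,g)$ is close to $(S,\delta)$ up to scaling and diffeomorphism. We call it {\it normalized} if, in the Schwarzschild metric of unit mass,
$$
\lim_{r\to\infty}\m\Big(rS,\big(1+\tfrac12|x|^{-k}\big)^{4/k}\delta\Big)=1 .
$$

\begin{defi}\label{deflocal}
Let $\rho\ge0$ and $U=\{\frac12\le|x|\le2\}$. A mass has {\rm range} $\rho$ if, for some $\ell\ge2$ and all metrics $g$ in a neighborhood $\mathcal G$ of $\delta$ in $C^\ell(U)$,
\begin{equation}\label{formula}
\m(S,g)=F\Big(\int_SP_g\,d\sigma_g\Big),
\end{equation}
where $P$ and $F$ have the following properties.
\begin{enumerate}
\item For some Banach space $\mathcal B$, the map $g\mapsto P_g$ is smooth from $\mathcal G$ to $C^0(S;\mathcal B)$, and $F$ is a smooth function on an open subset of $\mathcal B$.
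\item $P_g(x)=P_{g'}(x')$ whenever there is an isometry between ambient neighborhoods of the closed intrinsic $\rho$-balls of $(S,g)$ and $(S,g')$ about $x$ and $x'$ which takes $x$ to $x'$ and preserves $S$, its outer side and the orientation.
\end{enumerate}
A mass of range $0$ is called {\rm local}. A mass of range at most $\frac1{20\sqrt n}$ is said to be of {\rm short range}.
\end{defi}

\begin{rema}
\begin{enumerate}
\item A local mass may involve any number of integrals, and derivatives of any finite order of the second fundamental form and of the ambient curvature. For a mass of short range, the integrand may depend on the geometry of a whole cap.
\item Smoothness at the round sphere is part of the definition. We make no claim about formulas which are singular there.
\end{enumerate}
\end{rema}

Local formulas do recover the ADM mass along hypersurfaces which are sufficiently round. To measure this, we use the following intrinsic condition.

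\begin{defi}\label{defround}
Let $\Si_j$ be connected boundaries of domains exhausting an AF manifold, with shape operator $A$ and area radius $r_j=(|\Si_j|/\omega)^{1/(n-1)}\to\infty$. They are {\rm nearly round of order} $p>0$ if, for a fixed point $o$ and a constant $C$,
$$
{\rm dist}(o,\Si_j)\ge C^{-1}r_j,\qquad |r_jA-{\rm Id}|\le Cr_j^{-p}.
$$
\end{defi}

Nearly round surfaces were introduced by Shi, Wang and Wu \cite{SWW}, who proved the convergence of the Hawking mass along them. Miao, Tam and Xie \cite{MTX} extended this to all dimensions. The hypersurfaces in these papers are nearly round of order $p=\tau$ in our sense (see \cite[Lemmas 2.3 and 2.6]{MTX}). For $n=4$, You \cite{You} proved the convergence of his mass when the rate of roundness exceeds $2-\tau$. We will find the optimal rate among all local formulas. It is reached by the following mass.

\begin{defi}
Let $r$ be the area radius of $\Si$, let $\kappa_a$ be its principal curvatures, and let $K_{ab}$ be the ambient sectional curvature of the plane spanned by the $a$-th and $b$-th principal directions. We set
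\begin{equation}\label{mstar}
\m_*(\Si,g)=2c_n\int_\Si\int_0^r\sum_{a<b}K_{ab}\prod_{c\ne a,b}(1-s\kappa_c)\,ds\,d\sigma .
\end{equation}
\end{defi}

For $n=3$ this is the time-symmetric Hayward mass. We can now state our main results.

\begin{theo}\label{thmA}
Let $\m$ be a normalized mass of short range which vanishes on all hypersurfaces of $(\R^n,\delta)$ sufficiently close to $S$. Then there are a strictly convex hypersurface $\Si$, arbitrarily $C^\infty$ close to $S$, and scalar-flat AF metrics $g_\e$ on $\R^n$, tending to $\delta$ as $\e\to0$, such that
$$
\m(\Si,g_\e)=\e+O(\e^2),\qquad \m(2S,g_\e)=O(\e^2),\qquad m_{ADM}(g_\e)=O(\e^2)
$$
for $\e$ of both signs. In particular, $\m$ takes negative values in vacuum. There is also a scalar-flat AF metric $g$ on $\R^n$ which is not flat inside $\Si$ and has $\m(\Si,g)=0$.
\end{theo}

\begin{theo}\label{thmB}
Let $\frac{n-2}2<\tau<n-2$.
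\begin{enumerate}
\item If $p>1-\frac\tau{n-2}$, then $\m_*(\Si_j,g)\to m_{ADM}(g)$ for every AF manifold of order $\tau$ and every sequence $\Si_j$ which is nearly round of order $p$.
\item If $0<p\le1-\frac{\tau}{n-2}$, then for every normalized mass $\m$ of short range there are a scalar-flat AF metric $g$ of order $\tau$ on $\R^n$ and a sequence $\Si_j$, nearly round of order $p$, such that $\m(\Si_j,g)$ does not converge to $m_{ADM}(g)$.
\end{enumerate}
\end{theo}

Theorem \ref{thmA} answers You's two questions. It also excludes monotonicity, another commonly desired property (see \cite{Ba02}).

\begin{coro}\label{cor}
\begin{enumerate}
\item You's mass takes negative values on boundaries of scalar-flat convex domains, and vanishes on the boundaries of some which are not flat.
\item On scalar-flat AF manifolds, no normalized mass of short range is monotone under inclusion, and none satisfies $0\le\m\le m_{ADM}$.
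\item The Brown--York mass is not of short range.
\end{enumerate}
\end{coro}

For $n=3$ the obstruction is easy to describe. A straight string with a small deficit angle carries a mass proportional to its length inside $\Si$. A local formula meets the string at two distant points of $\Si$ and cannot tell how far apart they are. To turn this into a proof, we must eliminate the nonlinear function $F$ and replace the string by a vacuum field.

Section 2 contains examples and some basic formulae. In Section 3 we prove the obstruction for the linearization of a mass. The main results are proved in Section 4.

\section{Local masses of nearly round hypersurfaces}

We first list some masses to which our results apply, and then prepare the tools needed later.

\begin{exam}
Let $P_1,\dots,P_N$ be smooth invariant functions of $A$, of the ambient curvature, and of finitely many of their covariant derivatives. A smooth function of $\int_\Si P_1,\dots,\int_\Si P_N$ with the right scaling is a local mass. This includes the Hawking mass and its analogue in \cite{MTX}.

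It also includes $\m_*$, since the coefficient of $s^i$ in \eqref{mstar} is a complete contraction of the curvature tensor with $i$ copies of $A$. On a coordinate sphere of area radius $r$ in the Schwarzschild metric of unit mass, $K_{ab}=2r^{-n}$ and $r\kappa_c\to1$. Hence $\m_*$ is normalized.
\end{exam}

\begin{exam}\label{exYou}
Let $n=4$, let $\gamma$ be the induced metric of $\Si$, and put $B=\frac12R_\gamma{\rm Id}-\Ric_\gamma$. When $B>0$, You's mass is
$$
\frac1{3\omega}\int_\Si\big(\sqrt{\det B}\,\tr B^{-1}-H\big)\,d\sigma ,
$$
where $H=\tr A$. It is local. It vanishes on strictly convex hypersurfaces of $\R^4$ by the Gauss equation. On a Schwarzschild sphere as above it equals $r^2(1-\sqrt{1-2r^{-2}})$, so it is normalized.
\end{exam}

\begin{exam}
A smooth formula in the local invariants of a spacelike surface in a spacetime also defines a local mass. We evaluate it at $t=0$ in the metric $-dt^2+g(t)$, where $g(0)=g$, $g'(0)=0$, and the higher derivatives are given by the vacuum evolution equations. For scalar-flat $g$, this is its value in the vacuum development of $g$.
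\end{exam}

From now on $\rho=\frac1{20\sqrt n}$, and $\m$ is a normalized mass of short range. In particular $\m$ has range $\rho$. We write $D(u,\lambda)$ for the closed cap in $S$ with center $u$ and radius $\lambda$.

Let $\vp\in C^\infty(S)$ be small in $C^{\ell+2}$, and let $\Si_\vp$ be the convex hypersurface with support function $1+\vp$. Extend $\vp$ to a function $\bar\vp$ homogeneous of degree one, and put
$$\Psi_\vp(x)=x+\nabla\bar\vp(x).$$
For $u\in S$, the point $\Psi_\vp(u)$ lies on $\Si_\vp$ and has outer normal $u$. Moreover $\Psi_\vp((1+s)u)=\Psi_\vp(u)+su$, and $\Psi_\vp$ embeds $U$ into $V=\{\frac14\le|x|\le4\}$. Applying \eqref{formula} to $\Psi_\vp^*g$ and absorbing the area element into the integrand, we write
$$
\m(\Si_\vp,g)=F\Big(\int_S\cP(\vp,g)(u)\,du\Big).
$$
We put
$$
I(\vp)=\int_S\cP(\vp,\delta)\,du,\qquad
\dot\cP(\vp,h)=\p_\e\big|_{\e=0}\cP(\vp,\delta+\e h).
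$$
The linearization of $\m(\Si_\vp,\cdot)$ at $\delta$ is then
\begin{equation}\label{Dm}
D\m_\vp(h)=DF(I(\vp))\int_S\dot\cP(\vp,h)\,du .
\end{equation}
Uniformly for small $\vp$ we have $|D\m_\vp(h)|\le C\|h\|_{C^\ell(V)}$ and
\begin{equation}\label{taylor}
\m(\Si_\vp,\delta+h)=\m(\Si_\vp,\delta)+D\m_\vp(h)+O(\|h\|^2_{C^\ell(V)}).
\end{equation}
All these quantities depend smoothly on parameters when $\vp$ and $h$ vary in smooth families. For small $\vp$ and $g-\delta$, Definition \ref{deflocal} gives the following property.

\medskip
\noindent{\bf (L)} {\it $\cP(\vp,g)(u)$ depends only on the germ of $\Psi_\vp^*g$ along $D(u,\frac32\rho)$. In particular, it depends only on $\vp$ in $D(u,2\rho)$ and on $g$ in the cone over $D(u,2\rho)$. The corresponding statements hold for $\dot\cP$.}
\medskip

Let $h_0=\frac2k|x|^{-k}\delta$ be the linearized Schwarzschild metric. By scaling and \eqref{taylor}, normalization says that $r^k\m(S,\delta)+D\m_0(h_0)\to1$. Hence
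\begin{equation}\label{norm}
\m(S,\delta)=0,\qquad D\m_0(h_0)=1 .
\end{equation}

Let $Lh=\dv\dv h-\Delta\tr h$ be the linearized scalar curvature at $\delta$. With $x^0=1$, define the charges $Q_\vp=(Q^0_\vp,\dots,Q_\vp^n)$ by
$$
Q^a_\vp(h)=c_n\int_{\Si_\vp}\big[x^a(\dv h-d\tr h)(\nu)-h(\nabla x^a,\nu)+(\tr h)\p_\nu x^a\big]d\sigma .
$$
The integrand is the normal component of a vector field with divergence $x^aLh$. Our first lemma corrects any tensor to a linearized vacuum field by a local operation.

\begin{lemm}\label{lemE}
Let $h$ be a smooth symmetric $2$-tensor on $V$. On $\Psi_\vp(U)$, let $s$ be the signed Euclidean distance to $\Si_\vp$, let $\nu=\nabla s$, and let $J=\prod_a(1+s\kappa_a)$. Define $b$ along the normal lines by
$$(n-1)\p_s^2(Jb)=J\,Lh,\qquad b=\p_sb=0\ \text{ at }s=0,$$
and put
$$E_\vp h=h+b\big(\delta-(n-1)\nu\otimes\nu\big).$$
Then $L(E_\vp h)=0$ and $Q_\vp(E_\vp h)=Q_\vp(h)$.
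\end{lemm}

\begin{proof}
The added tensor has trace $b$. Since $\nabla_\nu\nu=0$ and $\dv(f\nu)=J^{-1}\p_s(Jf)$, we have
$$
L\big(b(\delta-(n-1)\nu\otimes\nu)\big)=-(n-1)\dv\big(\dv(b\nu)\nu\big)=-(n-1)J^{-1}\p_s^2(Jb).
$$
This gives the first assertion. The second holds because $b$ and $db$ vanish on $\Si_\vp$.
\end{proof}

The germ of $E_\vp h$ at a point of $\Si_\vp$ is determined by the germs of $h$ and $\Si_\vp$ there. Hence $\dot\cP(\vp,E_\vp h)(u)$ also depends only on $\vp$ in $D(u,2\rho)$ and on $h$ in the cone over this cap.

The next two lemmas are standard, and we include the forms we need. The role of the charges as the only obstruction to cutting off is familiar from Corvino's work \cite{Co}. Let $\mathcal A=\{\frac34<|x|<\frac32\}$.

\begin{lemm}\label{lemcut}
Let $h$ be smooth on $\overline{\mathcal A}$, with $Lh=0$ and with vanishing charges. Then there is $\tilde h\in C_c^\infty(\mathcal A)$ with $L\tilde h=0$, with $\tilde h=h$ on $\{\frac78\le|x|\le\frac98\}$, and with $\|\tilde h\|_{C^i}\le C_i\|h\|_{C^{i+2}}$ for all $i$.
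\end{lemm}

\begin{proof}
Take $\zeta\in C^\infty_c(\mathcal A)$ equal to $1$ near $\{\frac78\le|x|\le\frac98\}$. Then $L(\zeta h)=f_-+f_+$, where $f_\pm$ are compactly supported in the two remaining open annuli. Since the charges vanish, $\int x^af_\pm=0$ for $0\le a\le n$.

On each annulus, Bogovski\u\i's operator assigns to $f\in C_c^\infty$ of mean zero a field $Y\in C_c^\infty$ with $\dv Y=f$ and $\|Y\|_{W^{i+1,q}}\le C\|f\|_{W^{i,q}}$ for all $i\ge0$ and $1<q<\infty$ (see \cite[Section III.3]{Ga}). Apply it to $f_\pm$. Since $\int Y^i=-\int x^if_\pm=0$, we can apply it again to each component of $Y$. After symmetrizing, we get $\pi_\pm\in C_c^\infty$ with $\dv\dv\pi_\pm=f_\pm$. Put $\pi=\pi_-+\pi_+$. Since $L(\pi-\frac{\tr\pi}{n-1}\delta)=\dv\dv\pi$, the tensor $\tilde h=\zeta h-\pi+\frac{\tr\pi}{n-1}\delta$ has the required properties.
\end{proof}

\begin{lemm}\label{lemconf}
Let $k/2<\tau<k$, and let $h$ be smooth on $\R^n$ with $Lh=0$. Suppose that
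$$\|h\|=\sum_{i\le\ell+3}\sup(1+|x|)^{\tau+i}|\p^ih|$$
is sufficiently small. Then there is a smooth $v>0$, depending continuously on $h$, such that $g[h]=v^{4/k}(\delta+h)$ is scalar-flat and AF of order $\tau$. Its ADM mass $M$ satisfies
$$
|M|+\|v-1\|_{C^\ell(\R^n)}\le C\|h\|^2,\qquad
\p^i\big(v-1-\tfrac M2|x|^{-k}\big)=o(|x|^{-k-i})\quad(i\le\ell).
$$
\end{lemm}

\begin{proof}
We use the conformal method of \cite{SY,Ba86}. Fix $0<\mu<\min\{2\tau-k,1\}$. The Newtonian potential $\Delta^{-1}$ is bounded from the weighted H\"older space $C^{\ell,1/2}_{-n-\mu}$ to $C^{\ell+2,1/2}_{-k}$. Moreover, $\Delta^{-1}f$ is a constant multiple of $|x|^{-k}\int f$ up to an error $O(|x|^{-k-\mu})$, with the corresponding bounds on derivatives.

Since $Lh=0$, the scalar curvature $R$ of $\delta+h$ has norm $O(\|h\|^2)$ in $C^{\ell,1/2}_{-n-\mu}$. For $v=1+\Delta^{-1}f$, the equation to be solved is
$$
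f=(\Delta-\Delta_{\delta+h})\Delta^{-1}f+\tfrac k{4(n-1)}R\,(1+\Delta^{-1}f).
$$
The right side is a contraction, so there is a solution of norm $O(\|h\|^2)$. Finally, $h$ has zero flux through every sphere, so the ADM mass is twice the coefficient of $|x|^{-k}$ in $v$.
\end{proof}

We close this section with an integral formula. It starts from the expression of the mass flux through the curvature and the position vector, due to Ashtekar and Hansen \cite{AH} (see also \cite{MT}). Let $h$ be smooth on $\R^n$, with linearized curvature
$$
\mathsf R_{abcd}=\p_a\Gamma_{bcd}-\p_b\Gamma_{acd},\qquad \Gamma_{bcd}=\tfrac12(\p_dh_{bc}-\p_ch_{bd}),
$$
so that $Lh=2\sum_{a<b}\mathsf R_{abab}$. We use forms with values in $\Lambda^*\R^n$, with the product $(\alpha\otimes v)(\alpha'\otimes v')=(\alpha\wedge\alpha')\otimes(v\wedge v')$, and we identify $\Lambda^n\R^n$ with $\R$. The form
$$\Theta=\sum_{a<b,\ c<d}\mathsf R_{abcd}\,dx^a\wedge dx^b\otimes e_c\wedge e_d$$
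is exact.

\begin{lemm}\label{lemint}
Let $\Si$ bound a compact domain $\Omega\subset\R^n$. Let $X$, $\nu$ and $\kappa_a$ be its Euclidean position vector, outer normal and principal curvatures, and put $X_s=X-s\nu$. Then, for any $r>0$ and $x_0\in\R^n$,
$$
\frac12\int_\Omega Lh=\int_\Si\int_0^r\sum_{a<b}\mathsf R_{abab}\prod_{c\ne a,b}(1-s\kappa_c)\,ds\,d\sigma
+\frac1{k!}\int_\Si(X_r-x_0)\,\Theta\,(dX_r)^{k-1},
$$
where the indices refer to a principal frame of $\Si$.
\end{lemm}

\begin{proof}
Put $G(s)=\int_\Si X_s\,\Theta\,(dX_s)^{k-1}$. By Stokes' theorem,
$$G(0)=\int_\Omega\Theta\,(dX)^k=\frac{k!}2\int_\Omega Lh .$$
The forms $\Theta$, $dX_s$ and $d\nu$ are closed and commute with one another, and $d(X_s\nu)=X_s\,d\nu-\nu\,dX_s$. Hence
$$
G'(s)=-k\int_\Si\nu\,\Theta\,(dX_s)^{k-1}
=-k!\int_\Si\sum_{a<b}\mathsf R_{abab}\prod_{c\ne a,b}(1-s\kappa_c)\,d\sigma .
$$
Integrate from $0$ to $r$. Since $\Theta\,(dX_r)^{k-1}$ is exact, we may subtract $x_0$ from the first factor in $G(r)$.
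\end{proof}

\section{Linearization of local masses}

In this section we show that a mass of short range has a defect of order at most $k$ in the shape of the hypersurface. The defect appears either in flat space or in a vacuum field without charges.

\begin{theo}\label{key}
For a normalized mass $\m$ of short range, at least one of the following statements is false.
\begin{enumerate}
\item[(a)] $\m(\Si_{t\psi},\delta)=O(t^{k+1})$ as $t\to0$, for every $\psi\in C^\infty(S)$.
\item[(b)] $D\m_{t\psi}(E_{t\psi}h_t)=O(t^{k+1})$ as $t\to0$, for every $\psi\in C^\infty(S)$ and every smooth family $h_t$ of symmetric $2$-tensors on $V$ with $Q_{t\psi}(h_t)=0$.
\end{enumerate}
\end{theo}

\begin{proof}
Suppose that both hold. Put $\Lambda=DF(I(0))$ and
$$
W(\vp,h)=\int_S\dot\cP(\vp,E_\vp h)\,du,
$$
and define
$$
T_1(\vp)=\Lambda\big(I(\vp)-I(0)\big),\qquad T_2(\vp,h)=\Lambda W(\vp,h)-Q^0_\vp(h).
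$$
We will prove that the derivatives of order $k$ of $T_1$ and $T_2$ with respect to $\vp$ vanish at $\vp=0$, and then contradict this by an example.

\medskip
{\it Step 1. The round sphere.} By (b) with $\psi=0$, the linear functional $\Lambda W(0,h)=D\m_0(E_0h)$ vanishes on the kernel of $Q_0$. It is therefore a linear combination of $Q_0^0,\dots,Q_0^n$. It is invariant under rotations, so averaging over $SO(n)$ shows that it is a multiple of $Q^0_0$. The linearized Schwarzschild metric satisfies $E_0h_0=h_0$ and $Q^0_0(h_0)=1$. Thus \eqref{norm} gives
\begin{equation}\label{step1}
T_2(0,h)=0\qquad\text{for all }h .
\end{equation}

\medskip
{\it Step 2. Deformations in a small cap.} We claim that, for $\psi$ supported in a cap $D(u^{(1)},5\rho)$ and for every $h$,
\begin{equation}\label{step2}
T_1(t\psi)=O(t^{k+1}),\qquad T_2(t\psi,h)=O(t^{k+1}).
\end{equation}
If $h$ vanishes in the cone over $D(u^{(1)},10\rho)$, then $T_2(t\psi,h)=T_2(0,h)=0$ by (L) and \eqref{step1}. By linearity, we may therefore assume that $h$ is supported in the cone over $D(u^{(1)},11\rho)$.

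Complete $u^{(1)}$ to an orthonormal basis $u^{(1)},\dots,u^{(n)}$. The caps $D(u^{(i)},15\rho)$ are disjoint. We use the last one to cancel the charges of $h$. For $f\in C^\infty(S)$ we have
$$
Q^a_0\big((|x|-1)f(x/|x|)\delta\big)=-(n-1)c_n\int_Sx^af\,du ,
$$
and the functions $x^0,\dots,x^n$ are linearly independent on every cap. So there are tensors $h^*_0,\dots,h^*_n$, supported in the cone over $D(u^{(n)},\rho)$, with $Q_0^b(h_a^*)=\delta_a^b$. Put
$$h_t=h-\sum_{a=0}^nQ^a_{t\psi}(h)\,h_a^* .$$

We use the other caps for copies of $\psi$. Choose rotations $O_i$ taking $u^{(1)}$ to $u^{(i)}$, with $O_1={\rm Id}$, and let
$$\psi_N=\sum_{i=1}^N\psi\circ O_i^{-1},\qquad N=1,\dots,k+1 .$$
By (L) and rotation invariance, $Q_{t\psi_N}(h_t)=0$ and
\begin{align*}
I(t\psi_N)&=I(0)+N\,Y(t),& Y(t)&=I(t\psi)-I(0),\\
W(t\psi_N,h_t)&=W_*(t),& W_*(t)&=W(t\psi,h)-\sum_aQ^a_{t\psi}(h)\,W(0,h_a^*).
\end{align*}
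Thus (a), (b) and \eqref{Dm} give, for $N=1,\dots,k+1$,
$$
F\big(I(0)+NY(t)\big)=O(t^{k+1}),\qquad DF\big(I(0)+NY(t)\big)W_*(t)=O(t^{k+1}).
$$
Now regard $N$ as a real variable. Since $Y(0)=0$, the Taylor coefficient of $t^i$ on either left side is a polynomial in $N$ of degree at most $i$. For $i\le k$ it has $k+1$ zeros, so it vanishes identically. The part linear in $N$ of the first expression gives $\Lambda Y(t)=O(t^{k+1})$. The value of the second at $N=0$ gives $\Lambda W_*(t)=O(t^{k+1})$. By \eqref{step1} we have $\Lambda W(0,h_a^*)=\delta_a^0$, so $\Lambda W_*(t)=T_2(t\psi,h)$. This proves \eqref{step2}.

\medskip
{\it Step 3. General deformations.} For $\psi_1,\dots,\psi_k\in C^\infty(S)$, write $\vp_a=\sum_ia_i\psi_i$ and
$$\mathcal D=\frac{\p^k}{\p a_1\cdots\p a_k}\Big|_{a=0}.$$
We claim that, for all $\psi_i$ and $h$,
\begin{equation}\label{step3}
\mathcal D\,T_1(\vp_a)=0,\qquad \mathcal D\,T_2(\vp_a,h)=0 .
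\end{equation}
Both expressions are symmetric and multilinear in the $\psi_i$. By a partition of unity, we may assume that each support has diameter at most $\rho/2$. Suppose first that two supports are more than $4\rho$ apart. Then no cap $D(u,2\rho)$ meets both. At each $u$, the integrands defining $T_1$ and $T_2$ are independent of one of the $a_i$, and \eqref{step3} follows. Otherwise all the supports lie in one cap of radius $5\rho$, and \eqref{step3} follows from \eqref{step2} by polarization.

\medskip
{\it Step 4. A smoothed cone.} Write $x=(z,y)\in\R^k\times\R^2$, and let $(q,\theta)$ be polar coordinates of $y$. Take a smooth function $\chi(q)$ which is $0$ near $q=0$ and $1$ for $q\ge\rho$. Put
$$
g^\e=|dz|^2+dq^2+q^2(1-\e\chi(q))^2d\theta^2,\qquad h=\p_\e\big|_{\e=0}g^\e .
$$
The scalar curvature of $dq^2+f(q)^2d\theta^2$ is $-2f''/f$. Hence $w=Lh=2(q\chi)''/q$ depends only on $y$, vanishes for $q\ge\rho$, and satisfies
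\begin{equation}\label{intw}
\int_{\R^2}w\,dy=4\pi .
\end{equation}
Take a smooth function $\beta$ with $\beta(t)=|t|$ for $|t|\ge\rho$, and put
$$
\vp_a(u)=\sum_{i=1}^ka_i\beta(u_i),\qquad Z_i=\{u\in S:|u_i|\le3\rho\},\qquad Z=\bigcap_{i=1}^kZ_i .
$$
The hypersurfaces $\Si_{\vp_a}$ are invariant under rotations in $\theta$. Let $\eta_a=E_{\vp_a}h-h$. We examine the integrands at a point $u\in S$.

Suppose that $u\notin Z_i$ for some $i$. Over $D(u,2\rho)$, the $i$-th term of $\bar\vp_a$ is the linear function $\pm a_ix^i$. There, a change of $a_i$ only translates $\Psi_{\vp_a}$ in the direction $e_i$. Such translations preserve $g^\e$ and $w$. By (L), both $\cP(\vp_a,g^\e)(u)$ and $\dot\cP(\vp_a,\eta_a)(u)$ are independent of $a_i$.

Suppose instead that $u\in Z$. By the choice of $\rho$, the cap $D(u,2\rho)$ lies in $\{q>\frac34\}$. Near its image under $\Psi_{\vp_a}$ we have $w=0$, so $\eta_a=0$ there. On the same set, the map
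$$(z,q,\theta)\mapsto\big(z,q,\theta(u)+(1-\e)(\theta-\theta(u))\big)$$
is an isometry from $g^\e$ to $\delta$. It fixes $\Psi_{\vp_a}(u)$ and preserves $\Si_{\vp_a}$. So the invariant $P$ takes the same value at this point for the two metrics. The area elements differ by the factor $1-\e$, and therefore
$$\cP(\vp_a,g^\e)(u)=(1-\e)\,\cP(\vp_a,\delta)(u).$$

Combining the two cases, we have on all of $S$
$$
\mathcal D\,\cP(\vp_a,g^\e)=(1-\e)\,\mathcal D\,\cP(\vp_a,\delta),\qquad \mathcal D\,\dot\cP(\vp_a,\eta_a)=0 .
$$
Differentiate the first identity in $\e$, add the second, integrate, and apply $\Lambda$. We obtain
$$\mathcal D\,\Lambda W(\vp_a,h)=-\mathcal D\,T_1(\vp_a).$$
The two equations in \eqref{step3} now give
\begin{equation}\label{step4}
\mathcal D\,Q^0_{\vp_a}(h)=0 .
\end{equation}

\medskip
{\it Step 5. The flux of the cone.} Let $\Omega_a$ be the convex body bounded by $\Si_{\vp_a}$. Then
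$$Q^0_{\vp_a}(h)=c_n\mathcal V_k(a),\qquad \mathcal V_k(a)=\int_{\Omega_a}w .$$
Let $\mu_a$ be the pullback of the signed measure $w\,d\sigma$ to $S$ by $\Psi_{\vp_a}$. The normal velocity of $\Si_{\vp_a}$ with respect to $a_k$ is $\beta(u_k)$, so
$$\p_{a_k}\mathcal V_k=\int_S\beta(u_k)\,d\mu_a .$$
For small $a$, the measure $\mu_a$ is supported in $\{q\le2\rho\}$, and it is independent of $a_i$ outside $Z_i$. Hence $\p_{a_1}\cdots\p_{a_{k-1}}\mu_a$ is supported in $Z_1\cap\dots\cap Z_{k-1}\cap\{q\le2\rho\}$. On this set $|u_k|>\frac12$, so $\beta(u_k)=|u_k|$. It follows that
$$
\mathcal D\,\mathcal V_k=\p_{a_1}\cdots\p_{a_{k-1}}\Big|_{a=0}\int_S|u_k|\,d\mu_a .
$$
Since $w$ is independent of $z$, the last integral is twice the integral of $w$ over the projection of $\Omega_a$ to $e_k^\perp$. When $a_k=0$, this projection is the body in $\R^{k-1}\times\R^2$ with support function $1+\sum_{i<k}a_i\beta(u_i)$. So the integral equals $2\mathcal V_{k-1}(a_1,\dots,a_{k-1})$. We repeat the argument until the body is the unit disk in $\R^2$. By \eqref{intw},
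$$\mathcal D\,Q^0_{\vp_a}(h)=2^k\cdot4\pi c_n\ne0 .$$
This contradicts \eqref{step4} and completes the proof.
\end{proof}

\section{Positivity and limits at infinity of local masses}

We now combine Theorem \ref{key} with the lemmas of Section 2 to prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thmA}]
Statement (a) of Theorem \ref{key} holds by assumption, so (b) fails. Hence there are $\psi$, a family $h_t$ with $Q_{t\psi}(h_t)=0$, and arbitrarily small $t$ such that
$$D\m_{t\psi}(E_{t\psi}h_t)\ne0 .$$
Fix such a $t$, and let $\vp=t\psi$ and $\Si=\Si_\vp$. By Lemmas \ref{lemE} and \ref{lemcut}, after multiplication by a constant we obtain $h\in C^\infty_c(\mathcal A)$ with
$$Lh=0,\qquad D\m_\vp(h)=1 .$$
Let $g_\e=g[\e h]$ be given by Lemma \ref{lemconf}. Then $g_\e=\delta+\e h+O(\e^2)$ in $C^\ell$, and $m_{ADM}(g_\e)=O(\e^2)$. By \eqref{taylor},
$$\m(\Si,g_\e)=\e+O(\e^2).$$
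Since $h$ vanishes near $2S$, we also have $\m(2S,g_\e)=O(\e^2)$.

It remains to prove the last assertion. The linearized curvature of $h$ is not identically zero. Otherwise $h$ would be the Lie derivative of $\delta$ along a vector field on $\R^n$. Then $D\m_\vp(h)$ would be the derivative of $\m$ along a family of Euclidean hypersurfaces, which is zero. Put $h'(x)=h(4x)$. This tensor is supported strictly inside $\Si$ and satisfies $Lh'=0$. Hence
$$\m\big(\Si,g[\e h+\lambda h']\big)=\e+O(\e^2+\lambda^2).$$
For small $\lambda\ne0$, the left side vanishes at some $\e=O(\lambda^2)$, by continuity. The corresponding metric is $\delta+\lambda h'+O(\lambda^2)$ in $C^2$, so it is not flat inside $\Si$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(1) Since $\tau>\frac12>1-\tau/k$, we may decrease $p$ and assume that $p\le\tau$. Extend $h=g-\delta$ smoothly from a neighborhood of infinity to $\R^n$. At infinity, the curvature tensor of $g$ is $\mathsf R+O(|x|^{-2-2\tau})$. In particular $Lh$ is integrable. If $\Omega_j\subset\R^n$ is the domain bounded by $\Si_j$, the divergence theorem gives
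\begin{equation}\label{admL}
m_{ADM}(g)=c_n\int_{\R^n}Lh=\lim_{j\to\infty}c_n\int_{\Omega_j}Lh .
\end{equation}

Write $r=r_j$, and let $\hat A$ be the Euclidean shape operator of $\Si_j$. On $\Si_j$ we have $|x|\ge C^{-1}r$, and
$$|A-\hat A|\le C(r^{-\tau}|A|+r^{-1-\tau})\le Cr^{-1-\tau}$$
(see \cite[Lemma 2.6]{SWW} and \cite[Lemma 2.2]{MTX}). Hence
$$|dX_r|=|{\rm Id}-r\hat A|\le Cr^{-p}.$$
In particular $\Si_j$ is convex, and its intrinsic diameter is at most $Cr$ by Myers' theorem. As in \cite{HY,SWW,MTX}, it follows that $X_r=X-r\nu$ is almost constant: $|X_r-x_0|\le Cr^{1-p}$ for some $x_0$. The last integral in Lemma \ref{lemint} is therefore bounded by
$$
Cr^{n-1}\cdot r^{1-p}\cdot r^{-2-\tau}\cdot r^{-(k-1)p}=Cr^{k-\tau-kp}.
$$
In the first integral on the right side of that lemma, replace $\mathsf R$, the shape operator and the induced metric by the corresponding quantities for $g$. The integrand is a contraction of these tensors, so the total error is $O(r^n\cdot r^{-2-2\tau})$. We conclude that
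$$
\m_*(\Si_j,g)=c_n\int_{\Omega_j}Lh+O(r^{k-\tau-kp})+O(r^{k-2\tau}).
$$
Both exponents are negative, and (1) follows from \eqref{admL}.

\medskip
(2) A sequence which is nearly round of some order is nearly round of every smaller order. So we may assume that $p=1-\tau/k$. Suppose that $\m$ converges to the ADM mass for all metrics and sequences as in the statement. We will verify (a) and (b) of Theorem \ref{key}.

Fix $\psi\in C^\infty(S)$, and for large $j$ put
$$r_j=100^j,\qquad t_j=r_j^{-p},\qquad \Si_j=r_j\Si_{t_j\psi}.$$
Since $p<\tau$, this sequence is nearly round of order $p$ in every metric on $\R^n$ which is AF of order $\tau$ in the standard chart. For the Euclidean metric, our assumption gives
\begin{equation}\label{flatlimit}
r_j^k\,\m(\Si_{t_j\psi},\delta)\to0 .
\end{equation}
As $p<1$, the smooth function $t\mapsto\m(\Si_{t\psi},\delta)$ is $o(t^k)$ along the sequence $t_j$. Its Taylor coefficients of order at most $k$ therefore vanish, which is (a).

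Now let $h_t$ be a smooth family with $Q_{t\psi}(h_t)=0$. By Lemmas \ref{lemE} and \ref{lemcut}, there are $\tilde h_j\in C_c^\infty(\mathcal A)$, uniformly bounded in $C^{\ell+3}$, with $L\tilde h_j=0$ and with $\tilde h_j=E_{t_j\psi}h_{t_j}$ near $\Si_{t_j\psi}$. Put
$$h(x)=\e\sum_jr_j^{-\tau}\,\tilde h_j(x/r_j).$$
The terms have disjoint supports. For a fixed small $\e>0$, Lemma \ref{lemconf} gives a scalar-flat AF metric $g=g[h]$ of order $\tau$. Let $M$ be its ADM mass. Pull $g$ back by $x\mapsto r_jx$ and divide by $r_j^2$. The resulting metric is
$$
\delta+\e r_j^{-\tau}\tilde h_j+Mr_j^{-k}\cdot\tfrac2k|x|^{-k}\delta+o(r_j^{-k})\qquad\text{in }C^\ell(V).
$$
We apply \eqref{taylor} and multiply by $r_j^k$. The quadratic error becomes $O(r_j^{k-2\tau})=o(1)$. Using \eqref{norm}, \eqref{flatlimit} and $r_j^{k-\tau}=t_j^{-k}$, we find
$$
\m(\Si_j,g)=M+\e\,t_j^{-k}\,D\m_{t_j\psi}(E_{t_j\psi}h_{t_j})+o(1).
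$$
By assumption the left side tends to $M$. So the smooth function $t\mapsto D\m_{t\psi}(E_{t\psi}h_t)$ is $o(t^k)$ along $t_j$, and (b) follows. This contradicts Theorem \ref{key}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Assertion (1) follows from Example \ref{exYou} and Theorem \ref{thmA}.

For (2), we note that either property forces $\m$ to vanish on Euclidean hypersurfaces close to $S$. This is clear if $0\le\m\le m_{ADM}$. If $\m$ is monotone, place the hypersurface between two round spheres, which have mass zero by \eqref{norm}. So Theorem \ref{thmA} applies. For small $\e>0$, it shows that $\m(\Si,g_\e)$ exceeds both $\m(2S,g_\e)$ and $m_{ADM}(g_\e)$, a contradiction.

Finally, the Brown--York mass is normalized and vanishes on strictly convex surfaces in $\R^3$. By \cite{ST}, it is nonnegative on the boundary of a compact $3$-manifold of nonnegative scalar curvature, provided that this boundary has positive Gauss curvature and positive mean curvature. Thus (3) follows from Theorem \ref{thmA}.
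\end{proof}

\end{document}
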